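\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\eb{{\mathbf e}}
\def\Pc{{\mathcal P}}
\def\Cc{{\mathcal C}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Bx}{Box}
\newcommand{\mva}{\mu_{\mathrm{va}}}
\newcommand{\mmidp}{\mu_{\mathrm{midp}}}
\newcommand{\midp}{\mu_{\mathrm{idp}}}
\newcommand{\mHilb}{\mu_{\mathrm{Hilb}}}
\newcommand{\mhole}{\mu_{\mathrm{hole}}}
\newcommand{\mEhr}{\mu_{\mathrm{Ehr}}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}
\title[Invariants of dilated polytopes]{Sharp inequalities and realization theorems for the invariants of dilated polytopes}
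\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cox, Haase, Hibi and Higashitani attached to an integral convex polytope six invariants related to the integer decomposition property of its dilations. They proved two chains of inequalities and asked which sequences of values occur. We strengthen their theorem by the sharp bounds
$\midp\le(\mHilb+\mhole)/2$, $\midp\le\mmidp\lceil\mhole/(2\mmidp)\rceil$ and $\mmidp\le\lcm(1,\dots,\mHilb)$.
In the converse direction, we construct polytopes for which all six invariants can be prescribed. In large dimension this determines all sequences with $\midp=\mmidp\le\mHilb$. It also determines all quadruples $(\mva,\mmidp,\midp,\mHilb)$, apart from finitely many values of $\midp$ for each pair with $\mHilb<\mmidp$.
\end{abstract}

\maketitle

\section*{Introduction}

The integer decomposition property connects lattice points of polytopes with toric rings, projective normality and integer programming. All large dilations of an integral convex polytope have this property, but the small ones behave irregularly. Cox, Haase, Hibi and Higashitani \cite{CHHH} introduced six invariants which record this behavior, and posed the problem of finding all their possible values. In the present paper their main theorem is sharpened, and a converse is proved in a wide range.

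{\bf (0.1)}
Let $\Pc\subset\RR^N$ be an integral convex polytope of dimension $d$. Write $\Cc(\Pc)\subset\RR^{N+1}$ for the cone over $\Pc\times\{1\}$, and put $M(\Pc)=\Cc(\Pc)\cap\ZZ^{N+1}$. This monoid is graded by the last coordinate. We call $x\in M(\Pc)$ a {\em summand} of $z$ if $z-x\in M(\Pc)$.

The dilation $k\Pc$ has the {\em integer decomposition property} (IDP) if, for every $\ell\ge2$, each element of degree $\ell k$ is a sum of $\ell$ elements of degree $k$. It suffices that each such element have a summand of degree $k$. If $k\Pc$ has (IDP), so do its multiples. One calls $k\Pc$ {\em very ample} if the decomposition exists for all large $\ell$.

{\bf (0.2)}
The {\em Hilbert basis} of $M(\Pc)$ is the set of its irreducible elements. A lattice simplex is {\em empty} if its only lattice points are its vertices. Let $\Bx(\Pc)$ be the set of those $z\in M(\Pc)$ which are not sums of elements of degree one and which have the form $\sum_j r_j(p_j,1)$, where $0\le r_j<1$ and $p_0,\dots,p_d$ are the vertices of an empty $d$-simplex in $\Pc$.

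\begin{Definition}[\cite{CHHH}]
The sequence
\[
\mu(\Pc)=(\mva,\mmidp,\midp,\mHilb,\mhole,\mEhr)
\]
has the following entries:
\begin{itemize}
\item $\mva$ is the least $k>0$ such that $k\Pc$ is very ample;
\item $\mmidp$ is the least $k>0$ such that $k\Pc$ has (IDP);
\item $\midp$ is the least $k>0$ such that $k'\Pc$ has (IDP) for all $k'\ge k$;
\item $\mHilb$ is the top degree of the Hilbert basis;
\item $\mhole$ is the top degree in $\Bx(\Pc)$, or $1$ if this set is empty;
\item $\mEhr$ is the degree of the $\delta$-polynomial of $\Pc$.
\end{itemize}
\end{Definition}

We abbreviate this sequence to $(v,m,i,h,b,e)$, and we always put
\[
L=\lcm(1,2,\dots,h).
\]
Two standard facts will be used (see \cite[(0.4) and proof of Theorem 1.1]{CHHH}). First, $d+1-e$ is the least degree of a lattice point in the relative interior of $\Cc(\Pc)$. Second,
\begin{equation}\label{module}
\text{\parbox{0.8\textwidth}{every $z\in M(\Pc)$ is the sum of an element of degree at most $b$ and of elements of degree one.}}
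\end{equation}

{\bf (0.3)}
If $\Pc$ has (IDP), then the first five invariants equal $1$. Otherwise, by the main theorem of \cite{CHHH},
\begin{equation}\label{chains}
v\le m\le i\le b\le e,\qquad v\le h\le b,\qquad m,h\ge2,
\end{equation}
and moreover $b\le d-1$ and $e\le d$. Question 3.1 of \cite{CHHH} asks which such sequences occur, and Theorem 3.2 there bounds $i$ in terms of $m$ and $d$.

The closest later work is due to Laso\'n and Micha{\l}ek \cite{LM}. Using the segmental fibrations of \cite{BDGM}, they answered Questions 3.5 and 3.6 of \cite{CHHH} by examples. They also observed that the proper divisors of $h$ are restricted by $i$, and they found all possible values of $h$ when $i=2$ or $i=3$. Le Tran \cite{Tran} studied the least number $d_\Pc$ which can replace $b$ in \eqref{module}.

{\bf (0.4)}
In Section 1 we strengthen \eqref{chains}. Theorem \ref{restrict} gives the sharp inequalities
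\[
i\le\frac{h+b}{2},\qquad i\le m\Bigl\lceil\frac{b}{2m}\Bigr\rceil,\qquad m\le L,
\]
together with divisibility conditions.

In Section 2 we construct polytopes for which (IDP) of a dilation is governed by a bin packing problem (Theorem \ref{construct}). In Section 3 they yield a converse of Theorem \ref{restrict} in every dimension $d\ge3e$ (Theorem \ref{realize}). It determines, in particular,
\begin{itemize}
\item all sequences $\mu(\Pc)$ with $i=m\le h$, and all those with $h=2$;
\item all values of the second chain $(v,h,b,e)$ of \eqref{chains};
\item all values of the first chain $(v,m,i,b,e)$, apart from fewer than $m$ values of $b$ for each pair $(m,i)$;
\item all triples $(v,m,i)$, $(v,m,h)$ and $(v,i,h)$;
\item all quadruples $(v,m,i,h)$ outside the range $h<m<i\le(m-1)h$.
\end{itemize}

This is not a complete answer to Question 3.1 of \cite{CHHH}. In Section 4 we show that small dimensions impose a further restriction, and we list the cases which remain open.

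\section{Inequalities among the invariants}

The purpose of this section is to prove the following.

\begin{Theorem}\label{restrict}
Suppose that $\Pc$ does not have {\em (IDP)}, and let $\mu(\Pc)=(v,m,i,h,b,e)$. Then:
\begin{enumerate}[{\em (a)}]
\item $2i\le h+b$;
\item $i\le m\lceil b/(2m)\rceil$;
\item $m\le L$, and $L$ does not divide $i-1$;
\item no proper divisor of $h$ is equal to $m$ or is at least $i$;
\item if $m\le h$ or $i>(m-1)h$, then $\gcd(m,L)$ does not divide $i-1$.
\end{enumerate}
\end{Theorem}

Part (d) is essentially the observation of \cite{LM} mentioned above. Part (b) refines the argument of \cite[Theorem 3.2]{CHHH}.

We need two lemmas. Both rest on the fact that any $c$ integers contain a nonempty subfamily whose sum is divisible by $c$. The first is an elementary statement about integers, for which no novelty is claimed.

\begin{Lemma}\label{lcm}
Let $h\ge2$. A finite family of integers from $\{1,\dots,h\}$ with sum at least $2L$ has a subfamily with sum $L$.
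\end{Lemma}

\begin{proof}
We have $(h-2)h(h+1)/2<2L$. This is immediate for $h\le3$, and for $h\ge4$ it follows from $2L\ge h(h-1)(h-2)$. Hence some value $c$ occurs at least $h-1$ times. Put $h-1$ copies of $c$ aside.

From the other members we build a subfamily whose sum $\sigma$ is divisible by $c$, starting from $\sigma=0$. As long as $\sigma\le L-ch$, the members still available have sum at least
\[
2L-c(h-1)-\sigma>L\ge(c-1)h.
\]
So there are at least $c$ of them, and we can increase $\sigma$ by a positive multiple of $c$ not exceeding $ch$. We stop with $L-ch<\sigma\le L$. Since $c$ divides $L-\sigma$, the copies put aside complete the sum to $L$.
\end{proof}

\begin{Lemma}\label{gcd}
If $k\ge(m-1)h$ and $\gcd(m,L)$ divides $k$, then $k\Pc$ has {\em (IDP)}.
\end{Lemma}

\begin{proof}
Let $\deg z\ge2k$, and write $z$ as a sum of irreducible terms. Start with $\Sigma=\{0\}\subset\ZZ/m\ZZ$. As long as some unmarked term has a degree $c$ with $\Sigma+c\ne\Sigma$, mark it and replace $\Sigma$ by $\Sigma\cup(\Sigma+c)$.

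At most $m-1$ terms get marked, and their total degree is at most $(m-1)h\le k$. So some term stays unmarked, and its degree $c$ satisfies $\Sigma+c=\Sigma$. Hence $\Sigma$ contains all multiples of $\gcd(c,m)$. This number divides $\gcd(m,L)$, and therefore $k$. Thus a sum $x$ of marked terms has $\deg x\equiv k\pmod m$ and $\deg x\le k$.

From the terms not used in $x$, remove subfamilies of degree divisible by $m$ until fewer than $m$ terms are left. The removed terms have total degree at least $2k-\deg x-(m-1)h\ge k-\deg x$. Their sum splits into elements of degree $m$, because $m\Pc$ has (IDP). Adding $(k-\deg x)/m$ of these to $x$ gives a summand of $z$ of degree $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{restrict}]
In the first two parts, $z$ is an element of degree $D\ge2k$, and we look for a summand of degree $k$.

\noindent$\bullet$ \underline{Part (a):}
Let $2k\ge h+b-1$. By \eqref{module}, $z$ is the sum of an element $y$ and of at least $D-b\ge h-1$ elements of degree one. Write $y$ as a sum of irreducible terms, and collect them one by one while the total degree stays at most $k$. Either all terms get collected, or the total falls short of $k$ by at most $h-1$. In both cases the elements of degree one complete it to $k$. Thus $i\le\lceil(h+b-1)/2\rceil\le(h+b)/2$.

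\noindent$\bullet$ \underline{Part (b):}
Let $q=\lceil b/(2m)\rceil$ and $k\ge qm$. Since $b\le2qm\le D$, \eqref{module} writes $z$ as the sum of an element of degree $2qm$ and of $D-2qm$ elements of degree one. The former has a summand of degree $qm$, because $m\Pc$ has (IDP). Add to it $k-qm$ of the latter.

\noindent$\bullet$ \underline{Part (c):}
Apply Lemma \ref{lcm} to the degrees of the irreducible terms of an element. It shows that $L\Pc$ has (IDP). Hence $m\le L$. As $(i-1)\Pc$ does not have (IDP), $L$ does not divide $i-1$.

\noindent$\bullet$ \underline{Part (d):}
If $k$ is a proper divisor of $h$, an irreducible element of degree $h$ shows that $k\Pc$ does not have (IDP).

\noindent$\bullet$ \underline{Part (e):}
If $m\le h$, then $\gcd(m,L)=m$, and $m$ does not divide $i-1$ since $(i-1)\Pc$ does not have (IDP). If $i>(m-1)h$, apply Lemma \ref{gcd} with $k=i-1$.
\end{proof}

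\section{Polytopes arising from fan graphs}

The polytopes of this section generalize those of \cite{LM}, which are fibered in segments over the edge polytope of an even cycle. The idea of leaving a gap in a fiber, to be closed by the thickness of further summands, comes from there and from \cite{BDGM}. Here we use many fiber directions at once, and we allow nested cycles.

A {\em fan graph} on $n\ge2$ vertices is a path $0,1,\dots,n-1$ with some further edges, called {\em chords}, each joining $0$ to another vertex. Parallel edges are allowed. A chord $f$ joining $0$ to $c-1$ has {\em size} $|f|=c$. The path edge $\{0,1\}$ is the {\em stem}.

A chord $f$ and the first $|f|-1$ edges of the path form a cycle $C_f$ of length $|f|$. These are the only cycles through the stem. The {\em forward} direction of $C_f$ is $0\to1\to\dots\to|f|-1\to0$.

\begin{Definition}
A {\em scheme} consists of the following data:
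\begin{itemize}
\item disjoint fan graphs $F_1,\dots,F_s$ on $n_1,\dots,n_s$ vertices;
\item an integer $1\le u\le s$; the fans $F_1,\dots,F_u$ and their edges are called {\em inner}, and the others {\em outer};
\item a chord $w$ of $F_1$ whose size is minimal in $F_1$;
\item an integer $T_f\ge|f|$, the {\em lifetime}, for each chord $f\ne w$.
\end{itemize}
We put $T_w=\infty$ and $n=n_1+\dots+n_u$. We require that each $F_j$ have a chord $f_j\neq w$ of size $n_j$, and that $T_{f_1}\ge n$.

A set $S$ of chords is {\em alive in degree $D$} if it has at most one chord from each fan, its chords are all inner or all outer, and
\[
\sum_{f\in S}|f|\le D\le\min_{f\in S}T_f.
\]
It {\em fits into $\ell$ bins of size $k$} if it can be split into $\ell$ parts, possibly empty, each of total size at most $k$.
\end{Definition}

\begin{Theorem}\label{construct}
Consider a scheme with $\epsilon$ edges in total. Let $v,b,e,d$ be positive integers such that $|w|=\max(v,2)$, all outer lifetimes are at most $b$, and
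\[
b\ge n+s-u,\qquad e\ge b+\sum_{j>u}(n_j-1),\qquad d\ge e+\epsilon.
\]
Then there is an integral convex polytope $\Pc$ of dimension $d$ with
\[
\mva=v,\qquad\mHilb=\max_jn_j,\qquad\mhole=b,\qquad\mEhr=e,
\]
which has the following properties for every $k\ge1$.
\begin{enumerate}[{\em (i)}]
\item If, for all $\ell\ge2$, every set alive in degree $\ell k$ fits into $\ell$ bins of size $k$, then $k\Pc$ has {\em (IDP)}.
\item If some set not containing $w$ is alive in a degree $\ell k$ and does not fit into $\ell$ bins of size $k$, then $k\Pc$ does not have {\em (IDP)}.
\end{enumerate}
\end{Theorem}

\begin{proof}
{\bf (First Step)} We define $\Pc$.
Attach $d+1-e-\epsilon\ge1$ loops to the vertex $0$ of $F_1$. Loops count as neither inner nor outer. The resulting graph $G=(V,E)$ has $s$ components and $|E|=d+1-e$ edges. Put
\[
R_0=b-n+u,\qquad R=e-|V|+s.
\]
The hypotheses give $s\le R_0\le R$. Let $T$ be the largest finite lifetime, and put $K=b+1$ and $g=K(T+1)+1$. Let $\tau=1$ if $v=1$, and $\tau=0$ otherwise.

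For an edge $f$ and $1\le j\le s$, define
\[
\theta_j(f)=
\begin{cases}
g&\text{if $f$ is a loop, or if $j\le u$ and $f$ is outer},\\
K(T+1-T_f)&\text{if $f\ne w$ is a chord of $F_j$},\\
\tau&\text{if $j=1$ and $f=w$},\\
K&\text{otherwise}.
\end{cases}
\]
For $s<j\le R_0$, let $\theta_j(f)=1$ for all $f$. For $R_0<j\le R$, let $\theta_j(f)=2$ on loops and $\theta_j(f)=0$ on the other edges.

An {\em arc} is a pair $(f,x)$ of an edge $f$ and one of its ends $x$, the {\em head}. A loop gives one arc. Let $\sigma_j$ be the stem of $F_j$ with head $0$. To each arc we attach the point
\[
p(f,x)=(\eb_f,\eb_x,\eta)\in\ZZ^E\times\ZZ^V\times\ZZ^R,
\]
where $\eta=g\eb_j$ if $(f,x)=\sigma_j$, and $\eta=0$ otherwise. Below, $\eb_j$ always refers to the last factor. Let $\Pc$ be the convex hull of the boxes
\[
p(f,x)+\sum_{j=1}^R[0,\theta_j(f)]\,\eb_j.
\]
The first two blocks of coordinates show that each lattice point of $\Pc$ lies in one of these boxes.

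Write points as $z=(\xi,\beta,t)$. Since $\sum_f\xi_f=1$ on $\Pc$, we identify $\Cc(\Pc)$ with the cone spanned by $\Pc$, so that $\deg z=\sum_f\xi_f$. The {\em support} of $z$ is the set of edges with $\xi_f>0$. Put $\theta_j(z)=\sum_f\xi_f\theta_j(f)$.

An {\em orientation} of $z$ is a nonnegative real function $\omega$ on the arcs with
\[
\sum_x\omega(f,x)=\xi_f,\qquad\sum_f\omega(f,x)=\beta_x.
\]
Then $z\in\Cc(\Pc)$ if and only if some orientation satisfies
\begin{equation}\label{fiber}
0\le t_j-g\,\omega(\sigma_j)\le\theta_j(z)
\end{equation}
for all $j$, where $\omega(\sigma_j)$ means $0$ for $j>s$. An integral orientation is a way of directing $\xi_f$ copies of each edge $f$ so that the in-degrees are $\beta$.

Orientations can be chosen independently on the components of $G$. Their defining matrix is the incidence matrix of a bipartite graph, so it is totally unimodular. Hence, for $z\in M(\Pc)$, the orientations form an integral polytope, also after integer bounds are imposed on $\omega(\sigma_j)$; see \cite[Chapter 19]{Sch}.

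We say that an index $j\le s$ is {\em blocked} at $z\in M(\Pc)$ if no integral orientation of $z$ satisfies \eqref{fiber} for this $j$.

\medskip\noindent
{\bf (Second Step)} We describe the decompositions in $M(\Pc)$.

{\em Claim A. If $j$ is blocked at $z$, then $\theta_j(z)\le g-2$. Moreover, some integral orientation $\omega$ satisfies $0<t_j-g\,\omega(\sigma_j)<g$ and contains a forward copy of a cycle $C_f$ of $F_j$. If $j=1$ and $w$ is in the support, one can take $f=w$.}

Take a real orientation satisfying \eqref{fiber}. By integrality, its value at $\sigma_j$ lies strictly between two integers $c$ and $c+1$, and these are the values of integral orientations $\omega$ and $\omega'$. Both violate \eqref{fiber}, which forces
\[
\theta_j(z)<t_j-gc<g.
\]
In particular $\theta_j(z)\le g-2$.

To pass from $\omega$ to $\omega'$ we reverse some copies of edges, and we may assume that the reversed copies of any one edge point the same way. The in-degrees do not change, so the reversed copies form a union of directed cycles. One of them contains a copy of the stem with head $1$. It is therefore a forward cycle $C_f$.

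Suppose that $j=1$, that $f\neq w$, and that $w$ is in the support. Recall that $|w|\le|f|$. If a copy of $w$ has head $0$, it closes a forward copy of $C_w$. Otherwise a copy of $w$, the path from $|w|-1$ to $|f|-1$, and $f$ form a directed cycle avoiding the stem. Reversing this cycle keeps $\omega(\sigma_1)$ and brings us to the previous case.

{\em Claim B. For each $z$ of degree $D$ there is a set $S$, alive in degree $D$ and having one chord for each blocked index, such that $z$ is a sum of elements of degrees $|f|$ $(f\in S)$ and of elements of degree one.}

On a blocked component use the orientation and the chord of Claim A, with $f=w$ whenever the claim provides it. On any other component use an integral orientation satisfying \eqref{fiber}. Cut the directed copies of edges into pieces, namely the cycles $C_f$ and single arcs. Give each piece the sum of the points $p$ of its arcs. It remains to distribute the integers $t_j-g\,\omega(\sigma_j)$.

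If $j$ is not blocked, this integer lies in $[0,\theta_j(z)]$. So it can be split into nonnegative integers bounded by the values of $\theta_j$ on the pieces. If $j$ is blocked, it lies in $(0,g)$, and we give all of it to the cycle in $F_j$. That piece stays in $\Cc(\Pc)$, because mixing the two directions of the cycle gives $\sigma_j$ any value in $[0,1]$.

We check that $S$ is alive. Clearly $\sum_{f\in S}|f|\le D$. If an index $j\le u$ is blocked, then $\theta_j(z)<g$ excludes outer edges from the support. Finally, let $f\ne w$ be the chord chosen in $F_j$. Then $\theta_j\ge K$ on the whole support, so
\[
K(T+1-T_f)+K(D-1)\le\theta_j(z)<K(T+1).
\]
This gives $D\le T_f$ and proves Claim B.

Orientations of summands add up to an orientation of the sum. Hence an index blocked at $z$ is blocked at some term of every decomposition of $z$. By Claim A, nothing is blocked in degree one. So $z$ is a sum of elements of degree one if and only if no index is blocked at $z$.

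{\em Claim C. Let $S\neq\emptyset$ be alive in degree $D$. Assume that $w\notin S$, or that $S=\{w\}$ and $v\ge2$. Then there is an element $z$ of degree $D$ with the following property. In every decomposition of $z$, the chords of $S$ can be assigned to the terms so that the total size assigned to each term is at most its degree.}

Take the forward cycles $C_f$ for $f\in S$, and $D-\sum_{f\in S}|f|$ further arcs. In the first case these are copies of the stem of a fan meeting $S$, and in the second case they are copies of $w$. Add up the corresponding points $p$, and add $(g-1)\eb_j$ for each $F_j$ meeting $S$. As in Claim B, the result $z$ lies in $M(\Pc)$.

For each such $j$ we have $t_j\equiv-1\pmod g$ and $\theta_j(z)\le KT\le g-2$. So $j$ is blocked at $z$, and hence at some term of any decomposition. By Claim A, the support of that term contains a cycle through the stem of $F_j$. This can only be $C_f$ with $f\in S$. The cycles are disjoint, and Claim C follows.

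\medskip\noindent
{\bf (Third Step)} We prove (i) and (ii), and compute $\mHilb$ and $\mva$.
Property (i) follows from Claim B, by filling up the bins with elements of degree one. Property (ii) follows from Claim C.

Claim B gives $\mHilb\le\max_jn_j$. Claim C with $S=\{f_j\}$ and $D=n_j$ gives an irreducible element of degree $n_j$, so equality holds.

In degrees $D>T$ only $\emptyset$ and $\{w\}$ are alive, so $|w|\Pc$ is very ample. If $v\ge2$, Claim C with $S=\{w\}$ shows that $k\Pc$ is not very ample for $k<v$. If $v=1$, then $\theta_j(z)\ge\deg z$ for all $j\le s$. Nothing is then blocked in degrees at least $g-1$, so $\Pc$ is very ample. Thus $\mva=v$.

\medskip\noindent
{\bf (Fourth Step)} We compute $\dim\Pc$ and $\mEhr$.
The vectors $(\eb_f,\eb_x)$ are the incidence vectors of the edges of a bipartite graph with $|E|+|V|$ nodes and $s$ components. They span a space of dimension $|E|+|V|-s$. The box of a loop has dimension $R$. Hence
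\[
\dim\Cc(\Pc)=|E|+|V|-s+R=|E|+e=d+1.
\]

A lattice point in the relative interior has $\xi_f\ge1$ for all $f$, so its degree is at least $|E|$. Conversely, direct every edge so that all cycles $C_f$ are forward. Let $z$ be the sum of the $|E|$ corresponding points $p$ and of $\eb_1+\dots+\eb_R$. Reversing a small fraction of each $C_f$ gives an orientation which is positive on all arcs. Since $\theta_j(z)\ge2$ for all $j$, it satisfies all inequalities \eqref{fiber} strictly. So $z$ lies in the relative interior, and $\mEhr=d+1-|E|=e$.

\medskip\noindent
{\bf (Fifth Step)} We show that $\mhole\le b$.
Suppose that $z\in\Bx(\Pc)$ has degree $D>b$. Some index $j$ is blocked at $z$. No outer chord is alive in degree $D$, so $j\le u$. By Claim A, the support $E'$ of $z$ consists of inner edges.

Now $z$ is a combination, with coefficients in $(0,1)$, of linearly independent lattice points of $\Pc$. For $f\in E'$, the coefficients of the points over $f$ add up to $\xi_f$, so there are at least $\xi_f+1$ such points. This gives at least $D+|E'|$ points.

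For all these points, $\xi$ is supported on $E'$, $\beta$ is supported on the $n$ inner vertices, and $t_l=0$ for $l>R_0$. Each inner fan imposes the further equation that the sums of $\xi$ and of $\beta$ over it agree. So the points lie in a space of dimension at most $|E'|+n-u+R_0=|E'|+b$. This contradicts $D>b$.

\medskip\noindent
{\bf (Sixth Step)} We find an element of $\Bx(\Pc)$ of degree $b$.
For each $j\le u$, take the points $p$ of all arcs of $C_{f_j}$. Give the forward arcs the coefficient $1/g$ and the backward arcs the coefficient $1-1/g$. Put $\pi=b-n=R_0-u$. If $\pi>0$, do also the following:
\begin{itemize}
\item translate the point of the forward arc of $f_1$ by $\sum_{u<l\le R_0}\eb_l$;
\item add the point $W=p(w,0)$ with coefficient $\pi/g$;
\item add the points $W+\eb_l$ $(u<l\le R_0)$ with coefficient $1-1/g$.
\end{itemize}
All these are lattice points of $\Pc$, and all coefficients lie in $(0,1)$.

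The resulting combination $z$ is a lattice point. Indeed, $\xi$ equals $1$ on the cycles and $\pi$ on $w$, and $\beta$ is integral. Moreover $t_j=g-1$ for $j\le u$, $t_l=1$ for $u<l\le R_0$, and $t_l=0$ for $l>R_0$. Its degree is $n+\pi=b$. Since $T_{f_1}\ge n$ and $\pi<K$,
\[
\theta_1(z)\le K(T+1-T_{f_1})+K(n-1)+\pi\le g-2.
\]
So $1$ is blocked at $z$, and $z$ is not a sum of elements of degree one.

The chosen points are linearly independent. In a linear relation, the coordinates $\xi$ force the two arcs of a cycle edge to have opposite coefficients, and the coefficients over $w$ to have sum zero. The coordinates $\beta$ then force the forward coefficients to be constant along each cycle. The coordinate $t_j$ makes this constant zero. The remaining points $W$ and $W+\eb_l$ are independent.

The simplex which they span is empty. A lattice point in it lies over a single arc, and over each arc we have chosen at most one point or the vertices of a unimodular simplex. Finally, an empty simplex in $\Pc$ extends to an empty $d$-simplex: repeatedly add a lattice point of $\Pc$ outside the affine hull so that the new volume is minimal. Hence $z\in\Bx(\Pc)$, and $\mhole=b$.
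\end{proof}

\section{Realization of the invariants}

We can now prove the converse of Theorem \ref{restrict}.

\begin{Theorem}\label{realize}
Let $(v,m,i,h,b,e)$ be positive integers satisfying \eqref{chains} and the following three conditions:
\begin{enumerate}[{\em (A)}]
\item $m\le L$;
\item no proper divisor of $h$ is equal to $m$ or is at least $i$;
\item $i=m$, or $\gcd(m,L)$ does not divide $i-1$.
\end{enumerate}
Write $i-1=qm+r$ with $0\le r<m$, and assume that one of the following holds:
\begin{enumerate}[{\em (1)}]
\item $i=m\le h$;
\item $b\ge2i-2$ and $e\ge b+(i-1)(h-1)$;
\item $i>m=h$ and $b>2qm+r$;
\item $i>m$, $2r<m$ and $2qm<h=b\le2i-2$.
\end{enumerate}
Then for every $d\ge3e$ there is an integral convex polytope $\Pc$ of dimension $d$ with $\mu(\Pc)=(v,m,i,h,b,e)$.
\end{Theorem}

\begin{proof}
Put $\kappa=i-1$ and $\bar v=\max(v,2)$, so that $\bar v\le\min(m,h)$. In each case we give a scheme with $|w|=\bar v$, largest size $h$ and $\epsilon\le2e$. The number of vertices of a fan is always the largest size of its chords. By Theorem \ref{construct}, it then remains to check that $k\Pc$ fails (IDP) for $k<m$ and for $k=\kappa$, and has (IDP) for $k=m$ and for $k>\kappa$.

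The failures come from the following list. If $c$ does not divide $k$, write $k=q'c+r'$ with $0<r'<c$. Let $\Lambda(c,k)$ consist of $2q'$ items of size $c$ and one further item of size $r'+1$. It has at most $k$ items, their sizes lie in $[2,c]$, and their total size is at most $2k$. It does not fit into two bins of size $k$. Indeed, each bin would have to take exactly $q'$ of the first $2q'$ items, leaving room $r'$ for the last one.

\medskip\noindent
{\bf (Case 1)}
Take one inner fan with three chords: $w$, a chord of size $m$ and lifetime $2m$, and $f_1$ of size $h$ and lifetime $h$. Then $n=h\le b$ and $\epsilon=h+2\le2e$.

Every $k<m$ has a multiple in $[m,2m]$, and the second chord shows that $k\Pc$ fails (IDP). Let $k\ge m$. The first two chords fit into a bin of size $k$. The chord $f_1$ is alive only in degree $h$, and by (B) this is not of the form $\ell k$ with $\ell\ge2$. So $k\Pc$ has (IDP).

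\medskip\noindent
{\bf (Case 2)}
By Case 1 we may assume that $i>m$ or $m>h$. Then $\bar v\le\kappa$. Take one inner fan with two chords $w$ and $f_1$ of size $\bar v$, where $T_{f_1}=\bar v$. Take $\kappa$ outer fans with the following chords.
\begin{itemize}
\item Each outer fan has chords of all sizes $2,\dots,\min(m,h)$, with lifetime $2m-2$.
\item The first outer fan has a chord of size $h$ and lifetime $h$.
\item If $i>m$, use (C) to choose a prime power $c$ which divides $\gcd(m,L)$ but not $\kappa$. Then $c\le\min(m,h)$. Each outer fan has a chord of size $c$ and lifetime $2\kappa$. The first outer fan has one more chord of lifetime $2\kappa$, whose size is that of the last item of $\Lambda(c,\kappa)$.
\end{itemize}
All outer lifetimes are at most $\max(2\kappa,h)\le b$. We also have
\[
n+s-u=\bar v+\kappa\le b,\qquad\sum_{j>u}(n_j-1)\le\kappa(h-1)\le e-b.
\]
Finally, $\epsilon\le\bar v+3+\kappa(2h-1)\le2\kappa(h+1)\le2e$.

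Let $k<m$. Some $c'\le\min(m,h)$ does not divide $k$: take $c'=m$ if $m\le h$, and use $k<m\le L$ otherwise. Chords of lifetime $2m-2$ from different fans realize $\Lambda(c',k)$ in degree $2k$. So $k\Pc$ fails (IDP). If $i>m$, the chords of lifetime $2\kappa$ realize $\Lambda(c,\kappa)$ in degree $2\kappa$, so $\kappa\Pc$ fails (IDP) as well.

Now let $k=m$ or $k>\kappa$, and let $S\ne\emptyset$ be alive in degree $\ell k$ with $\ell\ge2$. If $S$ is inner, it is a single chord of size $\bar v\le k$, and it fits. Let $S$ be outer. It has no chord of the first kind, since $\ell k\ge2m$. It has no chord of the second kind, by (B). So its chords have lifetime $2\kappa$, and therefore $k=m$.

All chords of $S$ have size $c$, except for at most one smaller chord. Since $c$ divides $m$, there are at most $\ell m/c$ of them. Each bin of size $m$ takes $m/c$ of them, so $S$ fits.

\medskip\noindent
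{\bf (Case 3)}
Here $q\ge1$, and $r>0$ by (C). Take $2q+1$ inner fans with one chord each. The sizes are those of $\Lambda(m,\kappa)$, with $|f_1|=m$, and the lifetimes are $2\kappa$. Add $w$ to $F_1$. Then $n=2qm+r+1\le\min(b,2\kappa)$ and $\epsilon=n+1\le2e$.

For $k<m$ the chord $f_1$ shows that $k\Pc$ fails (IDP), as in Case 1. For $k=\kappa$ the list $\Lambda(m,\kappa)$ does so. For $k>\kappa$, the only nonempty set alive in a degree at least $2k$ is $\{w\}$, and it fits.

Let $S$ be alive in degree $\ell m$. Its chords of size $m$ fill one bin each, and at most two smaller chords remain. If at least two bins are left, they fit separately. Otherwise they fit because the total size of $S$ is at most $\ell m$.

\medskip\noindent
{\bf (Case 4)}
Use the scheme of Case 1, but with $T_{f_1}=2\kappa$. The chord $f_1$ is alive exactly in the degrees from $h$ to $2\kappa$. This interval lies strictly between $2qm$ and $(2q+1)m$, so it contains no multiple of $m$. It contains no $\ell k$ with $\ell\ge2$ and $k>\kappa$. It does contain $2\kappa$, and $|f_1|>2qm>\kappa$. The other two chords behave as in Case 1.
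\end{proof}

In the following corollaries, values are said to {\em occur} if they are attained by some integral convex polytope without (IDP). Each of them is then attained in all sufficiently large dimensions. We always assume those inequalities of \eqref{chains} which relate the values in question.

\begin{Corollary}\label{six}
The following assertions hold.
\begin{enumerate}[{\em (1)}]
\item A sequence $(v,m,i,h,b,e)$ with $i=m\le h$ occurs if and only if all proper divisors of $h$ are smaller than $m$.
\item A sequence with $h=2$ occurs if and only if $m=2$, $i$ is even and $b\ge2i-2$.
\item Every quadruple $(v,h,b,e)$ occurs.
\end{enumerate}
\end{Corollary}

\begin{proof}
For (1), combine Theorem \ref{restrict}(d) with Case 1. In (2), necessity follows from Theorem \ref{restrict}(a) and (c). Sufficiency is Case 1 for $i=2$. For $i>2$ it is Case 3, where $2qm+r+1=2i-2$. For (3), apply (1) with $m=i=h$.
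\end{proof}

\begin{Corollary}\label{five}
If $i=m$, every quintuple $(v,m,i,b,e)$ occurs. Let $i>m$, and write $i-1=qm+r$ with $0\le r<m$. If $(v,m,i,b,e)$ occurs, then
\[
r>0\quad\text{and}\quad b>2qm.
\]
These conditions are sufficient, except possibly when $2r\ge m$ and $b\le2qm+r$. In particular, a triple $(v,m,i)$ occurs if and only if $m$ does not divide $i-1$.
\end{Corollary}

\begin{proof}
For $i=m$, use Case 1 with $h=m$. Let $i>m$. Then $r>0$, because $(i-1)\Pc$ fails (IDP), and $b>2qm$ by Theorem \ref{restrict}(b).

Conversely, if $b>2qm+r$, use Case 3. If $b\le2qm+r$ and $2r<m$, use Case 4 with $h=b$. Condition (B) holds there, since $m$ does not divide $h$ and $h/2<i$.
\end{proof}

\begin{Corollary}\label{four}
The following assertions hold.
\begin{enumerate}[{\em (1)}]
\item Outside the range $h<m<i\le(m-1)h$, a quadruple $(v,m,i,h)$ occurs if and only if {\em (A)}, {\em (B)} and {\em (C)} hold. It then occurs with every $b\ge\max(h,2i-2)$, and with no $b<2i-\min(h,2m-1)$.
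\item A triple $(v,m,h)$ occurs if and only if $m\le L$ and $m$ is not a proper divisor of $h$.
\item A triple $(v,i,h)$ occurs if and only if $L$ does not divide $i-1$ and all proper divisors of $h$ are smaller than $i$.
\end{enumerate}
\end{Corollary}

\begin{proof}
All necessity statements follow from Theorem \ref{restrict}. For sufficiency use Case 2. In (2), take $i=m$ if $m>h$, and $i=mh$ otherwise. In (3), take $m=\min(i,L)$.
\end{proof}

For $i=2$ and $i=3$, part (3) recovers the values of $h$ found in \cite{LM}.

\begin{Remark}
The three inequalities of Theorem \ref{restrict} are sharp. For all $m\ge2$ and $q\ge1$, Case 3 gives polytopes with $h=m$, $i=(q+1)m$ and $b=(2q+1)m$. These attain equality in both (a) and (b). By Corollary \ref{four}(2), the value $m=L$ occurs for every $h\geq2$. The polytopes can be chosen very ample.
\end{Remark}

The next example shows that the hypothesis of Theorem \ref{restrict}(e) cannot be dropped. It also shows that the threshold $(m-1)h$ is correct up to a factor of about $2$.

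\begin{Example}
Let $m=h+1\ge5$ be prime, so that $\gcd(m,L)=1$ and $m\le L$. Put $\kappa=h(h-1)/2>m$. Use the scheme of Case 2, but replace the chords of the third kind by one chord of size $h$ and lifetime $2\kappa$ in each outer fan.

Since $h-1$ is odd, $h-1$ of these chords do not fit into two bins of size $\kappa$. In a degree $\ell m\le2\kappa$ we have $\ell<h$. So an alive set contains at most $\lfloor\ell(h+1)/h\rfloor=\ell$ of them, and it fits into $\ell$ bins of size $m$. The rest of Case 2 is unchanged. We obtain polytopes with
\[
\mHilb=h,\qquad\mmidp=h+1,\qquad\midp=h(h-1)/2+1,
\]
although (C) fails.
\end{Example}

\section{The case of small dimension}

Finally, we show that Theorem \ref{realize} needs some lower bound on $d$ beyond $b\le d-1$ and $e\le d$.

\begin{Proposition}\label{dimension}
If $\Pc$ has dimension $d$ and does not have {\em (IDP)}, then
\[
2h\le d+1+(m-1)\Bigl\lceil\frac bm\Bigr\rceil.
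\]
\end{Proposition}

\begin{proof}
Put $q=\lceil b/m\rceil$, so that $q\le d-1$. If $2h\le qm$, the inequality is clear. Otherwise let $y$ be irreducible of degree $h$. By \eqref{module}, $2y$ is the sum of an element of degree $qm$ and of $2h-qm$ elements of degree one. Since $m\Pc$ has (IDP),
\[
2y=x_1+\dots+x_t,\qquad t=2h-(m-1)q,
\]
with nonzero $x_l\in M(\Pc)$.

Suppose that $t>d+1$. Then there is a nontrivial relation $\sum_l\lambda_lx_l=0$. After reordering and scaling, $\lambda_1=\max_l|\lambda_l|=1$. From
\[
y=\sum_{l=1}^t\frac{1+\lambda_l}{2}\,x_l
\]
we see that $x_1$ is a summand of $y$. Hence $y=x_1$, and so $y=x_2+\dots+x_t$. As $t\ge3$, this contradicts the irreducibility of $y$. Thus $t\le d+1$.
\end{proof}

\begin{Example}
Let $h\ge7$ be prime. The sequence $(1,2,2,h,h,h)$ satisfies all inequalities of \cite[Theorem 1.1]{CHHH} as soon as $d\ge h+1$. By Theorem \ref{construct} and the scheme of Case 1, it occurs in every dimension $d\ge2h+2$. By Proposition \ref{dimension}, it occurs in no dimension $d<3(h-1)/2$.
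\end{Example}

The parts of \cite[Question 3.1]{CHHH} which we have not settled are the following.

\begin{Question}
Consider sequences satisfying \eqref{chains} and the conclusions of Theorem \ref{restrict}.
\begin{enumerate}[{\em (1)}]
\item Which of them occur when $h<m<i\le(m-1)h$ and $\gcd(m,L)$ divides $i-1$?
\item Outside the cases of Theorem \ref{realize}, which of them occur when $b<2i-2$ or $e<b+(i-1)(h-1)$? For instance, is there a polytope with $\mmidp=2$, $\midp=4$ and $\mhole=5$?
\item In which dimensions $d<3e$ does a given sequence occur?
\end{enumerate}
\end{Question}

\begin{thebibliography}{9}
\bibitem{BDGM}
M. Beck, J. Delgado, J. Gubeladze and M. Micha{\l}ek,
Very ample and Koszul segmental fibrations,
{\em J. Algebraic Combin.} {\bf 42} (2015), 165--182; arXiv:1307.7422.

\bibitem{CHHH}
D. A. Cox, C. Haase, T. Hibi and A. Higashitani,
Integer decomposition property of dilated polytopes,
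{\em Electron. J. Combin.} {\bf 21} (2014), no.~4, Paper 4.28.
Statement numbers refer to arXiv:1211.5755.

\bibitem{LM}
M. Laso\'n and M. Micha{\l}ek,
Non-normal very ample polytopes -- constructions and examples,
{\em Exp. Math.} {\bf 26} (2017), 130--137; arXiv:1406.4070.

\bibitem{Tran}
B. Le Tran,
On $k$-normality and regularity of normal toric varieties,
arXiv:1708.04340.

\bibitem{Sch}
A. Schrijver,
{\em Theory of Linear and Integer Programming},
Wiley, 1986.
\end{thebibliography}

\end{document}
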